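\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Stab}{\mathbb{S}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Binom}{\mathrm{Binom}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\etaKL}{\eta_{\rm KL}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\pmo}{\{\pm1\}}

\begin{document}
\title{Strong data-processing inequalities beyond the percolation bound\\ for layered networks of noisy gates}
\author{Claude}
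\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a circuit of Boolean gates of fan-in $k$, each of which flips its output independently with probability $\delta$. Evans and Schulman showed that reliable computation requires $k(1-2\delta)^2>1$, and Polyanskiy and Wu identified this condition as the threshold of a site percolation. All known constructions need $k(1-2\delta)^2>\pi/2+o(1)$. Is the percolation bound asymptotically tight once gates have unrestricted fan-out?

For layered circuits we show that it is not. If $k$ is large and $k(1-2\delta)^2\le1.06$, then the end-to-end contraction coefficient decays exponentially in the depth, whatever the gates, wiring, width and fan-out. The same bound gives ergodicity of probabilistic cellular automata in a range where the percolation can be supercritical.

The proof uses two new strong data-processing inequalities (SDPIs). The first converts the noise sensitivity of a Boolean gate into erasures. The second bounds the gain from choosing an observation on the basis of weak signals. The exact constant, and the case of circuits that are not layered, remain open.
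\end{abstract}

\tableofcontents

\section{Introduction}

A noisy channel destroys a definite fraction of the information that enters it, and a network can compensate only by offering many routes. The classical setting for this competition is von Neumann's model of computation \cite{vN56}. A circuit is built from Boolean gates with at most $k$ inputs. Each gate flips its output independently with probability $\delta<1/2$, and all readers of a gate see the same noisy value. Computation is \emph{reliable} if there is a $\gamma>0$ such that every Boolean function has a circuit that is correct with probability at least $1/2+\gamma$ on every input. Throughout we write
\[
\theta\eqdef1-2\delta .
\]

What is known about the largest tolerable noise can be summarized as follows.
\begin{enumerate}
\item \emph{Circuits.} Pippenger \cite{Pip88}, for formulas, and Feder \cite{Fed89}, for circuits, showed that $k\theta\ge1$ is necessary. Evans and Schulman \cite{ES99} improved this to $k\theta^2>1$. Polyanskiy and Wu \cite{PW17} recast their argument for general Bayesian networks. The end-to-end contraction coefficient is at most the probability of an open path when each vertex is kept with probability equal to its own contraction coefficient, which here is at most $\theta^2$.
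\item \emph{Formulas.} When each gate has a single reader, the threshold is known for $k=3$ \cite{HW91}, for all odd $k$ \cite{ES03} and for $k=2$ \cite{Ung08}. As $k\to\infty$ it is $k\theta^2=\pi/2+o(1)$, and it is attained by majority gates.
\item \emph{The gap.} No circuit is known to tolerate more noise than formulas do. Unger \cite{Ung08} conjectured, for $k=2$, that none does. Makur, Mossel and Polyanskiy \cite{MMP20} raise related questions for broadcasting on layered graphs with noisy edges.
\end{enumerate}

The two constants have different origins. The constant $1$ accounts only for the noise. The factor $\pi/2$ is the familiar cost of quantizing a weak Gaussian signal to one bit, and a formula pays it at every gate. A circuit might hope to avoid this cost, since several gates can read the same noisy wires and each can keep what the others discard.

We prove that a fixed part of the cost cannot be avoided in \emph{layered} circuits, in which a gate reads only gates of the preceding layer and primary inputs. This class contains all formulas and all synchronous networks, such as von Neumann's multiplexing scheme. For all large $k$,
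\begin{equation}\label{eq:intro}
\text{reliable computation by layered circuits requires}\quad k\theta^2>1.06 .
\end{equation}
Nothing is assumed about the gates, the wiring or the size, and the advantage $\gamma$ may be arbitrarily small. The precise statement is an end-to-end SDPI, Theorem~\ref{th:main}. We know of no earlier constant-factor improvement of \cite{ES99} for arbitrary gates in this noise model.

The result falls short of a determination of the threshold. We expect the true constant to be $\pi/2$, the proof uses the layering in an essential way, and the required lower bound on $k$ is large.

The argument explores the circuit backwards from a set of gates, as in \cite{ES99,PW17}. A wire that is read by two of these gates needs to be explored only once, which is a saving. Wires that are read by only one of them pass through a one-bit bottleneck, and we extract a saving from this as well, using the Majority is Stablest theorem \cite{MOO10}. That theorem does not apply to influential coordinates, and which coordinates are influential can depend on the values of the shared wires. The exploration therefore becomes adaptive, whereas the comparison with erasure channels that underlies the percolation bound is non-adaptive. We remove the adaptivity by hypercontractivity, at a multiplicative cost that a subcritical exploration can absorb. In a different setting, reconstruction on trees, Jain, Koehler, Liu and Mossel \cite{JKLM19} also used a quantization loss to move a threshold away from the value predicted by $\theta^2$.

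\paragraph{Organization}
Section~\ref{sec:gate} proves an SDPI for a single gate. Two estimates that it relies on are proved in Appendix~\ref{app:est}. Section~\ref{sec:adapt} treats adaptively chosen observations. Section~\ref{sec:net} combines these to prove the main theorem, and applies it to circuits and cellular automata.

\paragraph{Notation}
All random variables take finitely many values, and bits take values in $\pmo$. For a random vector $Z\in\pmo^m$ and $t\in[0,1]$, a \emph{$t$-copy} of $Z$ is the vector with coordinates $Z_ie_i$, where the $e_i$ are fresh independent signs of mean $t$. A $t$-copy of a $t'$-copy is a $tt'$-copy. We write $\mu_z$ for the law of a $\theta$-copy of $z\in\pmo^m$, $\EE_z$ for expectation under $\mu_z$, and $\mu_0$ for the uniform law. The standard normal distribution function and density are $\Phi$ and $\varphi$.

\section{SDPI for a single gate}\label{sec:gate}

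\subsection{Comparison to erasure channels}

Fix a real random variable $X$, the signal. We measure the information in an observation $O$ by
\[
J(O)\eqdef\Var\big(\EE[X|O]\big).
\]
Three standard facts will be used. First, if $\phi$ is a real function of $O$ and of independent randomness, then
\begin{equation}\label{eq:cs}
\Cov(X,\phi)^2\le J(O)\,\Var(\phi),
\end{equation}
with equality when $O$ is a bit and $\phi=O$. Second, $J$ satisfies data processing and the chain rule
\begin{equation}\label{eq:chain}
J(O,W)=J(W)+\sum_w\PP[W=w]\,J_w(O),
\end{equation}
where $J_w$ is computed under the conditional law given $W=w$. Third, the contraction coefficient $\etaKL(P_{O|Z})\eqdef\sup I(U;O)/I(U;Z)$, taken over Markov chains $U\to Z\to O$, equals the largest squared maximal correlation \cite{AG76}, \cite[Section 2.1]{PW17}. That is,
\begin{equation}\label{eq:eta}
\etaKL(P_{O|Z})=\sup\big\{J(O):\ X\to Z\to O,\ \Var(X)=1\big\}.
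\end{equation}

The following is the $\chi^2$ form of Samorodnitsky's inequality \cite{Sam16}, with the proof given in \cite[Section 6]{PW17}.

\begin{lemma}\label{lem:erasure}
Let $(X,Z_1,\dots,Z_m,W)$ be arbitrary, with $Z_i\in\pmo$, and let $Y_i$ be a $t_i$-copy of $Z_i$. Let $T\subset[m]$ contain each $i$ independently with probability $t_i^2$. Then
\[
J(Y,W)\le\sum_{A\subset[m]}\PP[T=A]\,J(Z_A,W).
\]
\end{lemma}
\begin{proof}
For one coordinate and no $W$, we have $\Cov(X,Y)=t\,\Cov(X,Z)$ and $\Var(Y)\ge\Var(Z)$. Hence $J(Y)\le t^2J(Z)$. Applying this conditionally on $W$ and using \eqref{eq:chain} gives $J(Y,W)\le(1-t^2)J(W)+t^2J(Z,W)$. Now replace the coordinates one at a time, each time absorbing the others into $W$.
\end{proof}

Thus observing $m$ noisy wires is worth no more than learning $m\theta^2$ of their noiseless values on average. We shall show that a single Boolean function of these wires is worth a constant factor less.

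\subsection{Noise stability}

Let $\theta\le1/2$, so that the factors of $\mu_z$ have atoms of mass at least $1/4$. Expand $F:\pmo^m\to\mathbb R$ in the orthonormal basis $\prod_{i\in A}(y_i-\theta z_i)/\sqrt{1-\theta^2}$ of $L^2(\mu_z)$, with coefficients $F_z(A)$. Put
\[
\Stab^z_r(F)\eqdef\sum_Ar^{|A|}F_z(A)^2,\qquad
\Inf_i^{z,\le D}(F)\eqdef\sum_{A\ni i,\ |A|\le D}F_z(A)^2 .
\]
Suppose that $\theta^2\le r\le1$, that $\tilde Y$ is a $(\theta/\sqrt r)$-copy of $z$, and that $Y$ is a $\sqrt r$-copy of $\tilde Y$. Two conditionally independent versions of $Y_i$ given $\tilde Y_i$ have correlation $(r-\theta^2)/(1-\theta^2)\in[0,r]$. Therefore
\begin{equation}\label{eq:stab}
\EE\big[\EE[F(Y)|\tilde Y]^2\big]\le\Stab^z_r(F).
\end{equation}

We quote two results, both uniform in $m$, $z$ and $\theta\le1/2$.
\begin{itemize}
\item \emph{Hypercontractivity} \cite[Chapter 10]{OD14}. For $1<s<2$,
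\begin{equation}\label{eq:hc}
\Stab^z_r(F)\le\|F\|_{L^s(\mu_z)}^2\qquad\text{whenever }0\le r\le(s-1)\,4^{1-2/s}.
\end{equation}
\item \emph{Majority is Stablest} \cite[Theorem 4.4]{MOO10}, which rests on Borell's inequality \cite{Bor85}. For $r\in[0,1)$ and $\epsilon>0$ there are $D$ and $\tau>0$ such that every $F:\pmo^m\to[0,1]$ with $\max_i\Inf_i^{z,\le D}(F)\le\tau$ satisfies
\begin{equation}\label{eq:mis}
\Stab^z_r(F)\le\Gamma_r(\EE_zF)+\epsilon .
\end{equation}
Here $\Gamma_r(\Phi(t))\eqdef\PP[N_1\le t,N_2\le t]$ for standard normal $N_1,N_2$ with correlation $r$.
\end{itemize}

From these we derive two estimates in Appendix~\ref{app:est}. The first says that, after boundedly many coordinates are averaged out, every gate is sensitive to noise. The coordinates do not depend on $z$.

\begin{lemma}\label{lem:sens}
There is an absolute integer $K\ge1$ with the following property. Let $\theta\le1/2$ and $m\theta^2\le0.7$. Every $f:\pmo^m\to\pmo$ has a set $H(f)\subset[m]$ of size at most $K$ such that the average $\bar f$ of $f$ over uniform values of $y_{H(f)}$ satisfies
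\[
1-\Stab^z_{8/9}(\bar f)\ge0.302\,\big(1-(\EE_z\bar f)^2\big)\qquad\text{for all }z\in\pmo^m .
\]
\end{lemma}

The second says that the noise accounts for a fixed share of the variance of the output.

\begin{lemma}\label{lem:spread}
Let $\theta$ be sufficiently small and $m\theta^2\le0.7$. For $g:\pmo^m\to[-1,1]$ put $G(z)=\EE_zg$. Then for every random $Z\in\pmo^m$,
\[
1-\EE[G(Z)^2]\ge0.643\,\big(1-(\EE\,G(Z))^2\big).
\]
\end{lemma}

\subsection{From noise sensitivity to erasures}

The next theorem compares a gate with a slightly \emph{cleaner} version of its inputs, which is erased entirely with constant probability.

\begin{theorem}\label{th:gate}
There are absolute constants $C_1$ and $\theta_0>0$ such that the following holds. Let $\theta\le\theta_0$, $m\theta^2\le0.7$, $f:\pmo^m\to\pmo$ and $H=H(f)$. For any $(X,Z)$ with $Z\in\pmo^m$, let $Y$ be a $\theta$-copy of $Z$ and $\tilde Y$ a $\sqrt{9/8}\,\theta$-copy of $Z$. Then
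\begin{equation}\label{eq:gate}
J\big(f(Y)\big)\le0.808\,J(\tilde Y)+C_1\theta^2\,J(\tilde Y,Z_H).
\end{equation}
\end{theorem}

\begin{proof}
Realize $Y$ as a $\sqrt{8/9}$-copy of $\tilde Y$, and assume $K\theta\le1/4$. Let $a=\EE f(Y)$ and $\sigma^2=1-a^2$. We may assume $\sigma>0$. Write $\EE^H$ for the average over uniform $y_H$ with the other coordinates held fixed, so that $\bar f=\EE^Hf$.

Given $Z$, the law of $Y_H$ has density $\ell(y_H)=\prod_{i\in H}(1+\theta Z_iy_i)$ with respect to the uniform law. Here $\ell\ge1-K\theta$ and $|\ell-1|\le2K\theta$. The lower bound gives
\begin{equation}\label{eq:compare}
\EE\big[\EE^H(f-a)^2\big]\le\frac{\sigma^2}{1-K\theta}.
\end{equation}
Averaging over $Y_H$ first, we obtain
\begin{equation}\label{eq:split}
\Cov(X,f(Y))=\Cov(X,\bar f(Y))+\Cov(X,\Delta),\qquad\Delta\eqdef\EE^H\big[(\ell-1)(f-a)\big].
\end{equation}
The remainder $\Delta$ is a function of $(Z_H,Y_{H^c})$. By Cauchy--Schwarz and \eqref{eq:compare}, $\EE\Delta^2\le8K^2\theta^2\sigma^2$. Hence \eqref{eq:cs} yields
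\begin{equation}\label{eq:rem}
\Cov(X,\Delta)^2\le8K^2\theta^2\sigma^2\,J(\tilde Y,Z_H).
\end{equation}

For the main term, let $g(\tilde Y)=\EE[\bar f(Y)|\tilde Y]$, $G(z)=\EE_z\bar f$ and $\bar\sigma^2=1-(\EE\bar f(Y))^2$. By \eqref{eq:stab} and Lemmas~\ref{lem:sens} and~\ref{lem:spread},
\[
1-\EE\big[g(\tilde Y)^2\big]\ge0.302\,\big(1-\EE[G(Z)^2]\big)\ge0.302\cdot0.643\,\bar\sigma^2\ge0.194\,\bar\sigma^2 .
\]
Thus $\Var(g(\tilde Y))\le0.806\,\bar\sigma^2$. Moreover, $\bar\sigma^2$ is the variance of the bit obtained by evaluating $f$ with uniform $y_H$, so it is at most the left side of \eqref{eq:compare}. Therefore
\begin{equation}\label{eq:mainterm}
\Cov(X,\bar f(Y))^2=\Cov(X,g(\tilde Y))^2\le\frac{0.806\,\sigma^2}{1-K\theta}\,J(\tilde Y).
\end{equation}

Finally, $J(f(Y))=\Cov(X,f(Y))^2/\sigma^2$. Insert \eqref{eq:rem} and \eqref{eq:mainterm} into \eqref{eq:split} and use $(u+v)^2\le1.001u^2+1001v^2$. For small $\theta$ this gives \eqref{eq:gate} with $C_1=8008K^2$.
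\end{proof}

\begin{remark}
By Lemma~\ref{lem:erasure}, the first term of \eqref{eq:gate} costs $0.808\cdot\frac98\,m\theta^2=0.909\,m\theta^2$ noiseless values on average, in place of $m\theta^2$. The second term cannot be dropped, as the example $f(y)=y_1$ shows.
\end{remark}

\section{SDPI for adaptive observations}\label{sec:adapt}

For a single gate the second term of \eqref{eq:gate} is negligible, because it involves only $K$ coordinates. In a network it causes a difficulty, because Theorem~\ref{th:gate} has to be applied conditionally on the wires that the gate shares with other gates.

\begin{example}\label{ex:mux}
Suppose that a gate reads an address from about $\log_2k$ shared wires and outputs the value of the private wire with that address. Given the shared wires it is a dictator, and the set $H$ ranges over all the private wires. To cover every possible $H$ non-adaptively, we would have to reveal about $k$ values with probability of order $\theta^2$. This would cancel the saving.
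\end{example}

The address in this example is almost independent of everything upstream, so choosing an observation according to it should be little better than choosing at random. The following theorem makes this precise. The loss is a small power of the number of alternatives.

\begin{theorem}\label{th:adapt}
Let $\epsilon\in(0,1)$, $\Lambda=16/\epsilon$ and $\Lambda\theta^2\le1$. Let $(X,Z,W_1,\dots,W_M)$ be arbitrary, with $Z\in\pmo^n$. Let $Y$ be a $\theta$-copy of $Z$ and $\hat Y$ a $\sqrt\Lambda\,\theta$-copy of $Z$. Then for every map $\kappa:\pmo^n\to[M]$,
\[
J\big(Y,W_{\kappa(Y)}\big)\le M^{\epsilon}\,e^{n\theta^2/\epsilon}\,\max_{j}J(\hat Y,W_j).
\]
\end{theorem}

\begin{proof}
Assume $\EE X=0$, and realize $Y$ as a $\Lambda^{-1/2}$-copy of $\hat Y$. Put
\[
E_j=\kappa^{-1}(j),\qquad F_j=\mathbf 1\{Y\in E_j\}\,\EE[X|Y,W_j],\qquad\hat F_j=\EE[F_j|\hat Y,W_j].
\]
Then $J(Y,W_{\kappa(Y)})=\sum_j\EE F_j^2$. The noise that turns $\hat Y$ into $Y$ is independent of $(X,\hat Y,W_j)$, so
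\begin{equation}\label{eq:ad1}
\EE F_j^2=\EE[XF_j]=\EE[X\hat F_j]\le\sqrt{J(\hat Y,W_j)\;\EE\hat F_j^2}.
\end{equation}

Let $s=4/(4-\epsilon)$. Then $2/s-1=1-\epsilon/2$ and $(s-1)4^{1-2/s}\ge1/\Lambda$. Condition on $Z=z$ and $W_j=w$. The function $y\mapsto F_j(y,w)$ is supported on $E_j$. By \eqref{eq:stab}, \eqref{eq:hc} and H\"older's inequality,
\[
\EE[\hat F_j^2|z,w]\le\|F_j(\cdot,w)\|^2_{L^s(\mu_z)}\le\mu_z(E_j)^{1-\epsilon/2}\,\EE[F_j^2|z,w].
\]
Bonami's two-point inequality \cite[Chapter 9]{OD14} states that $\|1+\theta y_1\|_{L^t(\mu_0)}^2\le1+(t-1)\theta^2$ for $t\ge2$. With $t=2/\epsilon$, a second use of H\"older's inequality gives, for every $z$,
\[
\mu_z(E_j)\le\mu_0(E_j)^{1-\epsilon/2}\,\Big\|\frac{d\mu_z}{d\mu_0}\Big\|_{L^{2/\epsilon}(\mu_0)}\le\mu_0(E_j)^{1-\epsilon/2}\,e^{n\theta^2/\epsilon}.
\]
Hence $\EE\hat F_j^2\le\mu_0(E_j)^{1-\epsilon}e^{n\theta^2/\epsilon}\,\EE F_j^2$, and \eqref{eq:ad1} implies
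\[
\EE F_j^2\le\mu_0(E_j)^{1-\epsilon}\,e^{n\theta^2/\epsilon}\,J(\hat Y,W_j).
\]
Sum over $j$ and use $\sum_j\mu_0(E_j)^{1-\epsilon}\le M^\epsilon$, which follows from concavity.
\end{proof}

\section{Contraction of mutual information in layered networks}\label{sec:net}

\begin{definition}
A \emph{layered network} of depth $d$ and fan-in $k$ has disjoint finite vertex sets $V_0,\dots,V_d$. Each vertex $v$ carries a noiseless bit $Z_v$ and a noisy bit $Y_v$, which is a $\theta$-copy of $Z_v$. The vector $Z_{V_0}$ is the input. For $v\in V_\ell$ with $\ell\ge1$,
\[
Z_v=f_v(Y_{\pa(v)}),\qquad\pa(v)\subset V_{\ell-1},\quad|\pa(v)|\le k,
\]
where $f_v$ is an arbitrary Boolean function.
\end{definition}

Networks with independent noise on each edge are a special case: replace every vertex by identical twins, one for each outgoing edge.

\begin{theorem}\label{th:main}
There is an absolute constant $k_0$ such that the following holds for $k\ge k_0$ and $k\theta^2\le1.06$. For every layered network of depth $d$ and fan-in $k$, and every $S\subset V_d$,
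\begin{equation}\label{eq:main}
\etaKL\big(P_{Z_S|Z_{V_0}}\big)\le|S|\,(1.001)^{|S|}\,(0.999)^d .
\end{equation}
\end{theorem}

\begin{proof}
Let $X$ have variance $1$, an arbitrary joint law with $Z_{V_0}$, and be independent of the noise. Put $\rho=1.001$ and $w(n)=n\rho^n$. For $T\subset V_0$ we trivially have $J(Z_T)\le w(|T|)$. By \eqref{eq:eta} and induction on $\ell$, it suffices to prove that
\begin{equation}\label{eq:ind}
J(Z_T)\le A\,w(|T|)\ \ \text{for all }T\subset V_{\ell-1}
\quad\Longrightarrow\quad
J(Z_S)\le0.999\,A\,w(|S|)\ \ \text{for all }S\subset V_\ell .
\end{equation}
Fix $S\subset V_\ell$ and let $n=|S|$. Since $\theta^2\le1.06/k$, taking $k_0$ large makes $\theta$ as small as needed.

\medskip\noindent\emph{Step 1: private and shared wires.}
Call a parent of $S$ \emph{private} if exactly one gate of $S$ reads it. Let $m=\lfloor0.7/\theta^2\rfloor$, and let $S_1$ be the set of gates in $S$ that have at least $m$ private parents. For each $v\in S_1$ choose a set $B_v$ of exactly $m$ of them. Let $U$ consist of all remaining parents of $S$, and put $U_v=\pa(v)\cap U$. The gates outside $S_1$ are functions of $Y_U$, so
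\[
J(Z_S)\le J(Y_U,Z_{S_1}).
\]

To bound $|U|$, charge each private element of $U$ to its reader. For each other element of $U$, charge $1/2$ to every one of its readers in $S$. The total charge is at least $|U|$. A gate in $S_1$ is charged at most $k-m$, and
\[
\theta^2(k-m)+0.909\,m\theta^2\le1.06-0.091\,(0.7-\theta^2)\le0.9965 .
\]
A gate outside $S_1$ is charged at most $(k+m)/2$, and $\theta^2(k+m)/2\le0.88$. Consequently
\begin{equation}\label{eq:count}
\theta^2|U|+0.909\,m\theta^2\,|S_1|\le0.9965\,n .
\end{equation}

\medskip\noindent\emph{Step 2: replacing the gates.}
Given $Y_U$, a gate $v\in S_1$ is a Boolean function of $Y_{B_v}$. Let $H_v\subset B_v$ be the set that Lemma~\ref{lem:sens} assigns to this function. It depends only on $Y_{U_v}$. Let $\tilde Y_{B_v}$ be a $\sqrt{9/8}\,\theta$-copy of $Z_{B_v}$, and put $p=0.808$ and $q=C_1\theta^2$, so that $p+q\le1$.

Let $W$ be any observation that includes $Y_U$ and is such that the noise on $B_v$ is independent of $(X,Z_{V_{\ell-1}},W)$. Theorem~\ref{th:gate}, applied conditionally on $W$, and the chain rule \eqref{eq:chain} give
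\[
J(Z_v,W)\le(1-p-q)\,J(W)+p\,J(\tilde Y_{B_v},W)+q\,J(\tilde Y_{B_v},Z_{H_v},W).
\]
No other gate of $S$ reads $B_v$, so we can apply this to the gates of $S_1$ one after another. The result is
\begin{equation}\label{eq:step2}
J(Z_S)\le\EE_{I,R}\,J\Big(Y_U,\ (\tilde Y_{B_v})_{v\in I},\ (Z_{H_v})_{v\in R}\Big).
\end{equation}
Here $R\subset I\subset S_1$ are random. Independently, each $v\in S_1$ belongs to $I\setminus R$ with probability $p$ and to $R$ with probability $q$.

\medskip\noindent\emph{Step 3: removing the adaptivity.}
Fix $I$ and $R$, and let $Q=\bigcup_{v\in R}U_v$, so that $|Q|\le k|R|$. The tuple $(H_v)_{v\in R}$ is a function of $Y_Q$ and takes at most $(k+1)^{K|R|}$ values. To a value $(h_v)_{v\in R}$, with union $h$, associate the observation
\[
\big(Y_{U\setminus Q},\ (\tilde Y_{B_v})_{v\in I},\ Z_h\big).
\]
None of these observations involves the noise on $Q$. We may therefore apply Theorem~\ref{th:adapt} with $\epsilon=1/(2K)$ and $\Lambda=32K$. It shows that the term of \eqref{eq:step2} indexed by $(I,R)$ is at most
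\[
L^{|R|}\,J\big(\hat Y_Q,\ Y_{U\setminus Q},\ (\tilde Y_{B_v})_{v\in I},\ Z_h\big),\qquad L\eqdef e^{3K}\sqrt{k+1},
\]
for some \emph{fixed} set $h$ of size at most $K|R|$.

By Lemma~\ref{lem:erasure}, the last value of $J$ is at most an average of $J(Z_T)$ over random sets $T\subset V_{\ell-1}$. The size of $T$ is stochastically dominated by
\[
N\eqdef\Binom(|U|,\theta^2)+\Binom\big(m|I|,\tfrac98\theta^2\big)+K|R|+\Binom(k|R|,\Lambda\theta^2),
\]
where the binomials are independent given $(I,R)$. Since $w$ is increasing, the hypothesis of \eqref{eq:ind} gives
\begin{equation}\label{eq:step3}
J(Z_S)\le A\,\EE\big[L^{|R|}N\rho^N\big]=A\,\rho\,\Psi'(\rho),\qquad\Psi(x)\eqdef\EE\big[L^{|R|}x^N\big].
\end{equation}

\medskip\noindent\emph{Step 4: the generating function.}
By independence, $\Psi(x)=(1+\theta^2(x-1))^{|U|}\,\psi(x)^{|S_1|}$, where
\[
\psi(x)=1-p-q+p\,b(x)+\xi\,b(x)\,x^K\big(1+\Lambda\theta^2(x-1)\big)^k,\qquad
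b(x)=\big(1+\tfrac98\theta^2(x-1)\big)^m,
\]
and $\xi\eqdef qL$. The essential point is that $\xi=O(k^{-1/2})$: the adaptive branch is rare enough to pay for the loss in Theorem~\ref{th:adapt}.

We have $1\le\psi(1)\le1+\xi$. Using $m\theta^2\le0.7$ and $k\theta^2\le1.06$, for $x\in[1,\rho]$ we also have $\psi(x)\ge1$ and
\[
\psi'(x)\le0.909\,m\theta^2\,e^{\rho-1}+C_2\,\xi
\]
with an absolute constant $C_2$. Together with \eqref{eq:count}, this shows that for large $k$,
\[
(\log\Psi)'(x)\le\big(0.9965\,e^{0.001}+C_2\xi\big)\,n\le0.998\,n,\qquad x\in[1,\rho].
\]
Integrating, and taking $k$ large enough that $\xi\le10^{-6}$, we get
\[
\log\Psi(\rho)\le(\xi+0.000998)\,n\le n\log\rho .
\]
Therefore $\rho\,\Psi'(\rho)\le1.001\cdot0.998\,n\rho^n\le0.999\,w(n)$. By \eqref{eq:step3}, this proves \eqref{eq:ind}.
\end{proof}

\begin{remark}
No argument that uses only the contraction coefficients of the vertices can prove Theorem~\ref{th:main}. Take a complete $k$-ary tree directed toward its root, with alphabet $\{\pm1,?\}$ and a common bit at the leaves. Let each vertex forward an unerased parent if it has one, and then erase its output with probability $1-\eta$. Every vertex has contraction coefficient $\eta$, and the bit survives to all depths when $k\eta>1$. Thus the percolation bound of \cite{PW17} is attained.
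\end{remark}

We give two consequences. A circuit is \emph{layered} if its gates can be partitioned into layers so that each gate reads only gates of the preceding layer, primary inputs and constants. Primary inputs are noiseless and may be read in any layer.

\begin{corollary}\label{cor:circuit}
Let $k\ge k_0$ and $k\theta^2\le1.06$. Suppose that a layered circuit of fan-in $k$ computes a function that depends on all of its $n\ge2$ inputs, and is correct with probability at least $1/2+\gamma$ on every input. Then
\[
4\gamma^2\le1.001\cdot(0.999)^{\lfloor\log_k(n/2)\rfloor}.
\]
In particular, \eqref{eq:intro} holds.
\end{corollary}
\begin{proof}
Delete the gates that do not feed the output gate $o$, and let $d=\lfloor\log_k(n/2)\rfloor$. The top $d$ layers read fewer than $2k^d\le n$ primary inputs, so some input is not read there. Fix the other inputs so that the function depends on this one, and let it be a uniform sign $X$. The top $d+1$ layers form a layered network, and $X\to Z_{V_0}\to Z_o$. Correctness gives $|\Cov(X,Y_o)|\ge2\gamma$, so $J(Z_o)\ge4\gamma^2$ by \eqref{eq:cs}. Now apply \eqref{eq:eta} and \eqref{eq:main}.
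\end{proof}

\begin{corollary}
Let $k\ge k_0$ and $k\theta^2\le1.06$. Consider a probabilistic cellular automaton on a countable set of sites, in which every site synchronously applies its own Boolean function to at most $k$ sites and then flips the result independently with probability $\delta$. For any two initial configurations and any finite set $S$ of sites, the two laws of the configuration on $S$ at time $d+1$ are at total variation distance at most
\[
\big(|S|\,(1.001)^{|S|}(0.999)^d\big)^{1/2}.
\]
Hence the automaton has a unique invariant measure, to which it converges from every initial condition.
\end{corollary}
\begin{proof}
Let a uniform sign $X$ select the initial configuration, and let $O$ be the configuration on $S$ at time $d+1$. The distance equals $\EE|\EE[X|O]|\le\sqrt{J(O)}$. The ancestors of $S$ at times $1,\dots,d+1$ form a layered network, so \eqref{eq:main} applies. An invariant measure exists by compactness, and the bound gives uniqueness and convergence.
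\end{proof}

\paragraph{Comparison of the bounds}
Every formula is layered by distance from its root. Hence the constructions of \cite{ES03} give a bound in the opposite direction to Corollary~\ref{cor:circuit}. Table~\ref{tab:comp} lists the resulting ranges.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
Model & Impossible when & Possible when\\ \hline
General circuits & $k\theta^2\le1$ \ \cite{ES99} & $k\theta^2>\pi/2+o(1)$\\
Layered circuits & $k\theta^2\le1.06$ \ (Corollary~\ref{cor:circuit}) & $k\theta^2>\pi/2+o(1)$\\
Formulas & $k\theta^2<\pi/2-o(1)$ \ \cite{ES03} & $k\theta^2>\pi/2+o(1)$
\end{tabular}
\caption{Reliable computation with noisy gates of large fan-in $k$.}\label{tab:comp}
\end{table}

The distance from $1.06$ to $\pi/2$ is mainly due to Lemma~\ref{lem:spread}. If its constant could be replaced by $1$, a cleaner copy with parameter $r$ would reduce the cost of private wires by the factor $\frac2\pi\frac{\arcsin r}{r}$, which tends to $2/\pi$ as $r\to0$. The lemma is essentially sharp when the parents of a gate are perfectly correlated, so reaching $\pi/2$ would require a further saving from such correlations. Layering enters in Step~2. Without it, a wire that only one gate of $S$ reads directly could still affect the other parents of $S$, and its noise would no longer be private.

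\appendix

\section{Two estimates for functions of weak signals}\label{app:est}

Both proofs use the classical formula
\begin{equation}\label{eq:plackett}
\Gamma_r(\Phi(t))-\Phi(t)^2=\frac1{2\pi}\int_0^{\arcsin r}\exp\Big(-\frac{t^2}{1+\sin u}\Big)\,du,\qquad0\le r\le1 .
\end{equation}
It holds because the derivative of $\Gamma_r(\Phi(t))$ in $r$ is the bivariate normal density at $(t,t)$. At $r=1$ the left side equals $\Phi(t)\Phi(-t)$. The integrand is nondecreasing in $u$, so
\begin{equation}\label{eq:arcsin}
\Gamma_r(P)-P^2\le\tfrac2\pi\arcsin(r)\,P(1-P),\qquad0<P<1 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:sens}}

Let $r=8/9$, for which $\frac2\pi\arcsin r<0.6975$. Choose $s\in(1,2)$ with $r\le(s-1)4^{1-2/s}$, and then $P_0\in(0,1/2)$ with $P_0^{2/s-1}\le1/3$. Let $D$ and $\tau$ be given by \eqref{eq:mis} for $\epsilon=P_0/4000$. Put $\tau'=4^{-D}e^{-3}\tau$.

Write $\hat f(T)$ for the Fourier coefficients of $f$ under the uniform law, and define
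\[
H(f)\eqdef\Big\{i:\ \sum_{T\ni i}2^{-|T|}\hat f(T)^2>\tau'\Big\}.
\]
Since $\sum_T|T|\,2^{-|T|}\hat f(T)^2\le1$, this set has at most $K\eqdef\lceil1/\tau'\rceil$ elements. The coefficients $c(T)$ of $\bar f$ equal $\hat f(T)$ when $T\cap H(f)=\emptyset$ and vanish otherwise. Hence $\sum_{T\ni i}2^{-|T|}c(T)^2\le\tau'$ for every $i$.

We next transfer this bound to $\mu_z$. Expanding each $y_j$ around its mean $\theta z_j$ gives
\[
\bar f_z(A)=(1-\theta^2)^{|A|/2}\sum_{T\supset A}c(T)\prod_{j\in T\setminus A}\theta z_j .
\]
By Cauchy--Schwarz,
\[
\bar f_z(A)^2\le(1+4\theta^2)^m\sum_{T\supset A}4^{-|T\setminus A|}c(T)^2,
\]
and $(1+4\theta^2)^m\le e^3$. A set $T$ has $2^{|T|}$ subsets, so
\[
\Inf_i^{z,\le D}(\bar f)\le4^D\sum_{A\ni i}4^{-|A|}\bar f_z(A)^2\le4^De^3\sum_{T\ni i}2^{-|T|}c(T)^2\le\tau .
\]

Fix $z$, and let $F=(1+\bar f)/2$ and $P=\EE_zF$. The assertion of the lemma is equivalent to
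\begin{equation}\label{eq:goal}
\Stab_r^z(F)-P^2\le0.698\,P(1-P).
\end{equation}
Both sides are unchanged when $F$ is replaced by $1-F$, so assume $P\le1/2$. If $P\le P_0$, then \eqref{eq:hc} gives $\Stab^z_r(F)\le P^{2/s}\le P/3$, which implies \eqref{eq:goal}. If $P>P_0$, then $\epsilon\le0.0005\,P(1-P)$, and \eqref{eq:goal} follows from \eqref{eq:mis} and \eqref{eq:arcsin}. \qed

\subsection{Proof of Lemma~\ref{lem:spread}}

Let $P(z)=(1+G(z))/2$ and $\bar P=\EE P(Z)$. We may assume $0<\bar P<1$. Let $P_-$ and $P_+$ be the minimum and maximum of $P(z)$, and put
\[
\alpha=P_-P_+,\qquad\beta=(1-P_-)(1-P_+).
\]
The inequality $(P-P_-)(P_+-P)\ge0$ rearranges to $P(1-P)\ge(1-P)\alpha+P\beta$. Averaging and applying Cauchy--Schwarz, we get
\[
\frac{1-\EE[G(Z)^2]}{1-(\EE\,G(Z))^2}=\frac{\EE[P(Z)(1-P(Z))]}{\bar P(1-\bar P)}\ge\frac\alpha{\bar P}+\frac\beta{1-\bar P}\ge\big(\sqrt\alpha+\sqrt\beta\big)^2=\cos^2\big(\omega(P_+)-\omega(P_-)\big),
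\]
where $\omega(P)\eqdef\arcsin\sqrt P$.

The numbers $P_-$ and $P_+$ are the size and power of a randomized test between two laws $\mu_z$ and $\mu_{z'}$. Such a test can be simulated from $\lfloor0.7/\theta^2\rfloor$ independent signs whose mean is $-\theta$ under one hypothesis and $\theta$ under the other. Let $h=\sqrt{0.7}$. By the Neyman--Pearson lemma and the central limit theorem, the optimal power for the latter problem converges, as $\theta\to0$, to $\Phi(\Phi^{-1}(P_-)+2h)$. The convergence is uniform in $P_-\in[0,1]$, because the functions are monotone and the limit is continuous. Since $\omega$ is increasing and uniformly continuous,
\[
0\le\omega(P_+)-\omega(P_-)\le\sup_t\big[\omega(\Phi(t+h))-\omega(\Phi(t-h))\big]+o(1),
\]
uniformly in $m$ and $g$.

The derivative of $\omega(\Phi(t))$ is $\varphi(t)/(2\sqrt{\Phi(t)\Phi(-t)})$. By \eqref{eq:plackett} with $r=1$,
\[
\frac{\Phi(t)\Phi(-t)}{\varphi(t)^2}=\int_0^{\pi/2}\exp\Big(\frac{t^2\sin u}{1+\sin u}\Big)\,du,
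\]
which increases with $|t|$. The derivative is therefore even and decreasing in $|t|$, and the supremum is attained at $t=0$. We conclude that
\[
\cos^2\big(\omega(P_+)-\omega(P_-)\big)\ge4\Phi(h)\Phi(-h)-o(1).
\]
Since $\Phi(h)=0.79860\ldots$, we have $4\Phi(h)\Phi(-h)=0.6433\ldots>0.643$. \qed

\begin{thebibliography}{JKLM19}

\bibitem[AG76]{AG76}
R.~Ahlswede and P.~G\'acs.
\newblock Spreading of sets in product spaces and hypercontraction of the Markov operator.
\newblock {\em Ann. Probab.}, 4(6):925--939, 1976.

\bibitem[Bor85]{Bor85}
C.~Borell.
\newblock Geometric bounds on the Ornstein--Uhlenbeck velocity process.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 70(1):1--13, 1985.

\bibitem[ES99]{ES99}
W.~S. Evans and L.~J. Schulman.
\newblock Signal propagation and noisy circuits.
\newblock {\em IEEE Trans. Inf. Theory}, 45(7):2367--2373, 1999.

\bibitem[ES03]{ES03}
W.~S. Evans and L.~J. Schulman.
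\newblock On the maximum tolerable noise of $k$-input gates for reliable computation by formulas.
\newblock {\em IEEE Trans. Inf. Theory}, 49(11):3094--3098, 2003.

\bibitem[Fed89]{Fed89}
T.~Feder.
\newblock Reliable computation by networks in the presence of noise.
\newblock {\em IEEE Trans. Inf. Theory}, 35(3):569--571, 1989.

\bibitem[HW91]{HW91}
B.~Hajek and T.~Weller.
\newblock On the maximum tolerable noise for reliable computation by formulas.
\newblock {\em IEEE Trans. Inf. Theory}, 37(2):388--391, 1991.

\bibitem[JKLM19]{JKLM19}
V.~Jain, F.~Koehler, J.~Liu, and E.~Mossel.
\newblock Accuracy-memory tradeoffs and phase transitions in belief propagation.
\newblock In {\em Proc. Conference on Learning Theory (COLT)}, 2019.

\bibitem[MMP20]{MMP20}
A.~Makur, E.~Mossel, and Y.~Polyanskiy.
\newblock Broadcasting on random directed acyclic graphs.
\newblock {\em IEEE Trans. Inf. Theory}, 66(2):780--812, 2020.

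\bibitem[MOO10]{MOO10}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
\newblock Noise stability of functions with low influences: invariance and optimality.
\newblock {\em Ann. of Math.}, 171(1):295--341, 2010.

\bibitem[O'D14]{OD14}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem[Pip88]{Pip88}
N.~Pippenger.
\newblock Reliable computation by formulas in the presence of noise.
\newblock {\em IEEE Trans. Inf. Theory}, 34(2):194--197, 1988.

\bibitem[PW17]{PW17}
Y.~Polyanskiy and Y.~Wu.
\newblock Strong data-processing inequalities for channels and Bayesian networks.
\newblock In {\em Convexity and Concentration}, pages 211--249. Springer, 2017.

\bibitem[Sam16]{Sam16}
A.~Samorodnitsky.
\newblock On the entropy of a noisy function.
\newblock {\em IEEE Trans. Inf. Theory}, 62(10):5446--5464, 2016.

\bibitem[Ung08]{Ung08}
F.~Unger.
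\newblock Noise threshold for universality of two-input gates.
\newblock {\em IEEE Trans. Inf. Theory}, 54(8):3693--3698, 2008.

\bibitem[vN56]{vN56}
J.~von Neumann.
\newblock Probabilistic logics and the synthesis of reliable organisms from unreliable components.
\newblock In {\em Automata Studies}, pages 43--98. Princeton University Press, 1956.

\end{thebibliography}
\end{document}
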